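\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\eot}{E{\"o}t-Wash}
\newcommand{\fNm}{\,\mathrm{fN\,m}}
\newcommand{\imm}{\,\mathrm{mm^{-1}}}
\newcommand{\sinc}{\operatorname{sinc}}

\title{Amplitude bounds on modified gravity explanations of the oscillating signal in the \eot{} experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Krishak and Desai~\cite{KD20} (KD20) reported decisive evidence for an oscillation of amplitude $0.0042\fNm$ and wave number $65.3\imm$ in the \eot{} residual torques, and left open whether it is a signature of non-local gravity. We show analytically that the non-local theories proposed to explain it cannot generate it. We bound the torque for an arbitrary form factor $F(k)$ in the static propagator, using only the published hole and plate dimensions. Reproducing the fitted curve over the range of the experiment requires $\sup|F-1|>29$, whereas these theories have $\sup|F-1|\le1$ at every value of the non-locality scale. The models that oscillate near the observed wave number give at most $3\times10^{-4}\fNm$ at each measured separation. They account for less than 13\% of the fitted amplitude, and no prior makes them decisively favored by AIC, BIC, WAIC or the Bayes factor. We also show that the Bayes factors of 544 and 83 found by KD20 fall to about 8 and 1.2 when the null hypothesis is Newtonian gravity without an offset.}

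\begin{document}
\maketitle
\flushbottom

\section{Introduction}

General relativity has survived every experimental test so far~\cite{Will}, but its singularities and its ultraviolet behavior continue to motivate alternatives. Among these are the ghost-free non-local, or infinite derivative, theories~\cite{Biswas}. In many of them the potential of a point mass oscillates about the Newtonian one at distances comparable to the non-locality length~\cite{Edholm,Conroy,Delta}.

Torsion balances test the inverse-square law down to about $50\,\mu$m, and the experimental groups report no violation~\cite{Kapner,Lee} (see Ref.~\cite{Murata} for a review). However, Perivolaropoulos~\cite{P17} (P17 hereafter) and Perivolaropoulos and Kazantzidis~\cite{P19} (P19) found that a sinusoid improves the fit to the residuals of the \eot{} experiment~\cite{Kapner}. They listed three possible causes: a fluctuation, a systematic error, or a modification of gravity, with non-local theories as the leading candidate. KD20 found that four model comparison tests favor the sinusoid decisively when its phase is fixed, and noted that such tests cannot identify the cause. The non-local interpretation has been taken up in model building~\cite{Conroy} and in a later review~\cite{Skara}.

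In all these fits the amplitude of the torque is a free parameter. A non-local theory has no such freedom, since its amplitude follows from $G$, the form factor and the apparatus. P17 pointed out that this connection requires details of the apparatus that were not available, and used an empirical calibration and an approximate estimate for disks. A source integral for an oscillating potential in a different experiment was considered in Ref.~\cite{Antoniou}. To our knowledge, it has not been determined whether a non-local theory can produce a torque as large as the fitted one.

In this work we show that the proposed theories cannot. The missing details turn out to be unnecessary, because the torque can be bounded uniformly over all placements of the rings of holes. We start from a Fourier--Bessel expansion of the kind used by the \eot{} group for Newtonian and Yukawa torques~\cite{Cook,Lee}. The new results are the bounds for general form factors and their consequences for model comparison. We perform no new fit or simulation, and every number follows from published values and the formulae below.

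Sect.~\ref{sec:prev} collects the published inputs. Sect.~\ref{sec:tech} derives the torque formula and the inequalities we need. Sect.~\ref{sec:results} applies them, and Sect.~\ref{sec:concl} gives our conclusions.

\section{Summary of the \eot{} experiment and earlier analyses}
\label{sec:prev}

Unless stated otherwise, lengths are in mm and torques in fN\,m. The apparatus~\cite{Kapner} has three plates, each with $N_b$ cylindrical holes of radius $a_b$, arranged in rings of 21:
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Plate & Metal & $N_b$ & $2a_b$ & Thickness $t_b$ & Hole area $A_b$\\
\hline
Detector ($b=0$) & Mo & 42 & 4.767 & 0.997 & 749.6\\
Upper attractor ($b=1$) & Mo & 42 & 3.178 & 0.997 & 333.2\\
Lower attractor ($b=2$) & Ta & 21 & 6.352 & 3.032 or 2.892 & 665.5\\
\hline
\end{tabular}
\end{center}
The attractor rotates at frequency $\omega$, and the residuals are those of the $21\omega$ torque. The gap $s$ between detector and attractor ranges from 0.055 to 9.53\,mm. We treat the plates as flat, uniform and coaxial, and return to the effect of bowing in Sect.~\ref{sec:concl}. We round the densities up to 10.3 and $16.7\,\mathrm{g\,cm^{-3}}$, so that the couplings $\gamma_b=G\rho_0\rho_b$ are
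\begin{equation}
\gamma_1=7.081\times10^{-3},\qquad \gamma_2=1.1481\times10^{-2}\qquad(\mathrm{fN\,m\,mm^{-5}}).
\end{equation}

P17, P19 and KD20 fitted 87 residuals $y_i$, with independent Gaussian errors $\sigma_i$, to a constant offset, an exponential, and
\begin{equation}
\delta\tau_{\rm osc}(s)=\alpha'\cos(m's+\phi).
\label{eq:osc}
\end{equation}
The best fit has $\alpha'=0.0042\fNm$, $m'=65.3\imm$ and $\phi\simeq3\pi/4$. It gives $\chi^2=70.7$, against 85.5 for the offset. P17 found similar improvements in about 10\% of simulated Newtonian data sets. Relative to the offset model, KD20 obtained $\Delta\mathrm{AIC_c}=12.7$, $\Delta\mathrm{BIC}=10.3$, $\Delta\mathrm{WAIC}=12.2$ and a Bayes factor of 544 with $\phi$ fixed. The Bayes factor was 83 with $\phi$ free.

We adopt the same likelihood, and write $\langle f,g\rangle=\sum_i f_ig_i/\sigma_i^2$, with norm $\|\cdot\|$. The offset fitted by KD20 is $\bar y=0.0001\pm0.0007$. We read this uncertainty as the standard error $\sigma_0=(\sum_i\sigma_i^{-2})^{-1/2}$. Newtonian gravity predicts zero residual, and has $\chi_0^2=\|y\|^2=85.5+\bar y^2/\sigma_0^2$. The local significance of the oscillation is $Z=(\chi_0^2-70.7)^{1/2}$. Allowing for the rounding of the published values,
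\begin{equation}
\sigma_0\ge6.5\times10^{-4}\fNm,\qquad \|y\|\le9.26,\qquad Z\ge3.83 .
\label{eq:inputs}
\end{equation}

\section{Techniques for bounding the torque and the evidence}
\label{sec:tech}

\begin{itemize}

\item {\bf Form factors:}
We write the static weak-field interaction of two point masses as
\begin{equation}
V(r)=-Gm_1m_2\int\frac{d^3k}{(2\pi)^3}\,\frac{4\pi F(k)}{k^2}\,e^{i\mathbf k\cdot\mathbf r},
\end{equation}
and define $D=F-1$ and $D_{\max}=\sup_k|D(k)|$. Newtonian gravity has $D=0$, and a Yukawa term of strength $\alpha$ has $D_{\max}=|\alpha|$. The non-local models invoked by P17 are~\cite{Edholm}
\begin{equation}
F(k)=\exp\left[-(k/M)^{2n}\right].
\label{eq:family}
\end{equation}
For $n\gtrsim10$ this is close to a sharp cutoff at $k=M$, and the potential oscillates with wave number close to $M$~\cite{P17,Conroy}. These models have $D_{\max}=1$. So do those of Ref.~\cite{Conroy}, for which $0\le F\le4/3$. More generally, the spin-2 and spin-0 parts of the propagator give $F=\frac43F_2-\frac13F_0$. If both $F_2$ and $F_0$ lie between 0 and 1, then $D_{\max}\le4/3$.

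\item {\bf The $21\omega$ torque:}
Let $p$ be the vertical component of $\mathbf k$, and $(q,\psi)$ the polar coordinates of its horizontal part. Only the interaction between the holes depends on the attractor angle $\varphi$. Let $P_b(q)$ be the coefficient of $e^{21i\psi}$ in the planar Fourier transform of the indicator function of the holes in plate $b$. For rings of radii $R$ and azimuthal offsets $\psi_R$, the Jacobi--Anger expansion gives
\begin{equation}
P_b(q)=21(-i)^{21}\,\frac{2\pi a_bJ_1(qa_b)}{q}\sum_{\rm rings}J_{21}(qR)\,e^{-21i\psi_R}.
\label{eq:P}
\end{equation}
Rotating the attractor multiplies $P_1$ and $P_2$ by $e^{-21i\varphi}$. The harmonics $\pm21$ therefore contribute
\[
-2\,\mathrm{Re}\Big[e^{21i\varphi}\sum_{b=1,2}\gamma_b\int_0^\infty\frac{q\,dq}{2\pi}\,P_0\overline{P_b}\,H_b\Big]
\]
to the non-Newtonian energy, where $H_b$ is the integral over $p$:
\begin{equation}
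H_b(q,s)=2\int_{-\infty}^{\infty}dp\,\frac{D(\sqrt{p^2+q^2})}{p^2+q^2}\,T_b(p)\,e^{ip(s+c_b)},\qquad
T_b(p)=\frac{4\sin\frac{pt_0}{2}\sin\frac{pt_b}{2}}{p^2}.
\label{eq:H}
\end{equation}
Here $c_b=d_b+(t_0+t_b)/2$, and $d_1=0$, $d_2=t_1$ are the depths of the top faces of the attractor plates. Differentiating with respect to $\varphi$, the amplitude of the residual torque is, up to a sign convention,
\begin{equation}
\delta\tau(s)=42\sum_{b=1,2}\gamma_b\int_0^\infty w_b(q)H_b(q,s)\,dq,\qquad
w_b=\frac{q}{2\pi}\,\mathrm{Re}\big(P_0\overline{P_b}\big).
\label{eq:torque}
\end{equation}
For bounded $D$ the double integral converges absolutely. Indeed, the $p$ integral of the modulus is $O(1/q)$, while $w_b$ is $O(q)$ at the origin and is integrable, as we show next.

\item {\bf Bounds independent of the ring positions:}
Suppose that the holes of one plate cover a fraction $f$ of the circle of radius $R$ about the axis. Let $c(R)$ be the 21st Fourier coefficient of their indicator function on that circle. Among sets of given length, the integral of a cosine is largest on the set where the cosine is largest. Hence $|c|\le\sin(\pi f)/\pi$. Since $\sin^2x\le0.725x$ for $x\ge0$, we have $|c|^2\le0.231f$. The Fourier transform preserves angular harmonics, so Plancherel's theorem gives
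\[
\int_0^\infty\frac{q\,dq}{2\pi}|P_b|^2=\int_0^\infty2\pi R\,|c(R)|^2dR\le0.231A_b .
\]
The Cauchy--Schwarz inequality then bounds $\int|w_b|\,dq$ by $0.231\sqrt{A_0A_b}$, so that
\begin{equation}
\int_0^\infty|w_b|\,dq\le W_b,\qquad W_1=115.5,\quad W_2=163.2 .
\label{eq:W}
\end{equation}
We note that $\gamma_1W_1\le0.818$ and $\gamma_2W_2\le1.874$.

We also need the decay of $w_b$. The holes in a ring do not overlap, so $R\ge a_b/\sin(\pi/21)$. We insert this in Eq.~\ref{eq:P}, together with the inequality $J_\nu(x)^2\le2/(\pi\sqrt{x^2-\nu^2})$, valid for $x>\nu\ge\frac12$~\cite{Watson}. For $q\ge4\imm$ we have $qa_b\ge6.356$, and the product of the two factors $(1-\nu^2/x^2)^{-1/2}$ is at most 1.164. Thus $|P_b|^2\le16\,(1.164)\sin(\pi/21)N_b^2/q^4$, and
\begin{equation}
|w_b(q)|\le C_b/q^3\quad(q\ge4),\qquad C_1=780,\quad C_2=390 .
\label{eq:C}
\end{equation}
In particular, $C_b\le6.8W_b$ and $\sum_b\gamma_bC_b\le10.1$.

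As a check of the normalization, consider the marginally excluded Yukawa term with $\alpha=1$ and range $\lambda=56\,\mu$m~\cite{Kapner}. It has $|H_b|\le2\pi\lambda^3e^{-(s+d_b)/\lambda}$, so Eq.~\ref{eq:W} gives $|\delta\tau|\lesssim0.014\fNm$ at the smallest gap. This is close to the torque limit of $0.0087\fNm$ quoted for the experiment in Ref.~\cite{Brax}.

\item {\bf Model comparison for a bounded signal:}
Suppose that every prediction $g$ of a model satisfies $|g_i|\le\epsilon$. Then $\|g\|\le\xi$ for any $\xi\ge\epsilon/\sigma_0$. If $\xi<\|y\|$,
\begin{equation}
\chi_0^2-\chi^2(g)=2\langle y,g\rangle-\|g\|^2\le X\equiv2\|y\|\xi-\xi^2 .
\label{eq:X}
\end{equation}
We use the criteria as defined in KD20, with Newtonian gravity as the reference and positive differences favoring the alternative. With at least one free parameter, the $\mathrm{AIC_c}$ and BIC penalties are at least $2+4/85$ and $\ln87$. The Bayes factor $B$ is the prior average of $e^{(\chi_0^2-\chi^2)/2}$. In $\mathrm{WAIC}=-2(lppd-p_{\rm WAIC})$ the penalty $p_{\rm WAIC}$ is non-negative. Also, $lppd$ is at most the sum of the pointwise log likelihoods, each maximized over $|g_i|\le\epsilon$, and the maximizing vector obeys Eq.~\ref{eq:X}. Therefore, for every prior,
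\begin{equation}
\Delta\mathrm{AIC_c}\le X-2.04,\quad \Delta\mathrm{BIC}\le X-4.46,\quad \Delta\mathrm{WAIC}\le X,\quad B\le e^{X/2}.
\label{eq:criteria}
\end{equation}
As in KD20, evidence is called decisive when a difference exceeds 10 or $B>100$.

\end{itemize}

\section{Analysis and Results}
\label{sec:results}

We derive two bounds on the torque. The first concerns the fitted curve and holds for any bounded form factor. The second holds at each separation, and so applies directly to the 87 data points.

\subsection{Oscillation amplitude for any bounded form factor}

We first define the amplitude at wave number $m'$ using only a finite range of gaps. Let $h=\pi/m'$ and $\ell=Lh$, where $L\ge2$ is an integer. For a function $g$ and a central gap $s_c$, set
\begin{align}
Qg(s)&=\tfrac1{16}\left[g(s-2h)-4g(s-h)+6g(s)-4g(s+h)+g(s+2h)\right],\\
\mathcal A[g]&=\frac2\ell\left|\int_{-\ell}^{\ell}\Big(1-\frac{|x|}{\ell}\Big)e^{-im'x}\,Qg(s_c+x)\,dx\right| .
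\end{align}
This seminorm depends on $g$ only on an interval of $L+2$ periods, and $\mathcal A[g]\le2\sup|g|$ on that interval. With $\sinc x=(\sin x)/x$,
\begin{equation}
\mathcal A[e^{ips}]=2\sin^4(ph/2)\,\sinc^2[(p-m')\ell/2].
\label{eq:response}
\end{equation}
This equals 2 at $p=m'$ and vanishes at $p=-m'$. Hence $\mathcal A[\delta\tau_{\rm osc}]=\alpha'$ for any phase. Adding an offset, or any cubic polynomial, leaves this value unchanged.

\medskip\noindent{\bf Result 1.} \emph{For every bounded form factor and every placement of the rings,}
\begin{equation}
\mathcal A[\delta\tau]\le\frac{3620}{L\,m'^3}\Big(1+\frac{3.52}{L}\Big)D_{\max}.
\label{eq:R1}
\end{equation}

\noindent\emph{Proof.} By Eqs.~\ref{eq:H}--\ref{eq:W}, $\delta\tau(s)=\int\tilde\tau(p)e^{ips}dp$, where $\tilde\tau$ is integrable and
\[
|\tilde\tau(p)|\le84\,\frac{4D_{\max}}{p^4}\sum_b\gamma_bW_b\le\frac{905\,D_{\max}}{p^4}.
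\]
Eq.~\ref{eq:response} then gives $\mathcal A[\delta\tau]\le1810\,D_{\max}\,\mathcal I$, with
\[
\mathcal I=\int_{-\infty}^\infty\frac{\sin^4(ph/2)}{p^4}\,\sinc^2[(p-m')\ell/2]\,dp .
\]
The first factor in the integrand equals $(h/2)^4\,\mathbb E[e^{ipv}]$, where $v$ is a sum of four independent variables uniform on $[-h/2,h/2]$. We have $|v|\le\ell$ and $\mathbb E|v|\le(\mathbb Ev^2)^{1/2}=h/\sqrt3$. The Fourier transform of the second factor is a triangle function, so
\[
\mathcal I=\frac{2\pi}{\ell}\Big(\frac h2\Big)^4\,\mathbb E\Big[e^{im'v}\Big(1-\frac{|v|}\ell\Big)\Big]
\le\frac{2}{L\,m'^3}\Big(1+\frac{(\pi/2)^4}{\sqrt3\,L}\Big).
\]
Here we used $(h/2)^4\,\mathbb E[e^{im'v}]=m'^{-4}$. Since $(\pi/2)^4/\sqrt3<3.52$, Eq.~\ref{eq:R1} follows. \hfill$\square$

\medskip
At $m'=65.3\imm$ the range of the experiment contains 98 periods. Taking $L=96$,
\begin{equation}
\mathcal A[\delta\tau]\le1.41\times10^{-4}\,D_{\max}\fNm .
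\end{equation}
The fitted amplitude therefore requires $D_{\max}>29$. The models of Eq.~\ref{eq:family} fall short by more than a factor of 29 for \emph{all} $n$ and $M$, and so do those of Ref.~\cite{Conroy}. They also fail over much shorter ranges. For $D_{\max}=1$ the bound is $5.1\times10^{-4}\fNm$ over 3\,mm ($L=29$), and $2.4\times10^{-3}\fNm$ over 1\,mm ($L=8$).

\subsection{Residual torque at each separation}

Let $\tau_K(s)$ be the value of Eq.~\ref{eq:torque} when $D$ is the unit step at $k=K$. If $F$ has bounded variation and $F(0)=1$, then $D$ is a superposition of such steps, and
\begin{equation}
\delta\tau(s)=\int_0^\infty\tau_K(s)\,dF(K).
\label{eq:steps}
\end{equation}
It is therefore enough to bound $\tau_K$.

\medskip\noindent{\bf Result 2.} \emph{For all $s>0$ and $K>0$, $|\tau_K(s)|\le2200/K^2$. For $K\ge30\imm$,}
\begin{equation}
|\tau_K(s)|\le E(K,s)\equiv\frac{168}{K^4}\left[\Big(1+\frac{3.4}K\Big)S(K,s)+\frac{50}K\right],
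\label{eq:R2}
\end{equation}
\emph{where}
\[
S(K,s)=\frac{0.818}{\sqrt{s^2+9/K^2}}+\frac{3.510}{s+0.997}+\frac{2.692}{s+1.994}+\frac{1.874}{s+3.889}+\frac{1.874}{s+4.886}.
\]

\noindent\emph{Proof.} The Cauchy--Schwarz inequality gives $\int|T_b|\,dp\le2\pi\sqrt{t_0t_b}$, so $|H_b|\le4\pi\sqrt{t_0t_b}/K^2$. With Eq.~\ref{eq:W}, this proves the first bound.

For the second, take $q<K$ and put $\kappa=\sqrt{K^2-q^2}$. Expanding the sines in Eq.~\ref{eq:H},
\[
H_b=4\sum_{j=1}^4\pm\,\mathrm{Re}\,I(z_{bj}),\qquad I(z)=\int_\kappa^\infty\frac{e^{ipz}\,dp}{p^2(p^2+q^2)} .
\]
The $z_{bj}$ are the four distances between the faces of the two plates, namely $s+d_b$ plus $0$, $t_0$, $t_b$ or $t_0+t_b$.

The function $1/[p^2(p^2+q^2)]$ is the Laplace transform of $(qu-\sin qu)/q^3\ge0$. Hence $I(z)=e^{i\kappa z}Y$, with
\[
Y=\int_0^\infty\frac{d\mu(u)}{u-iz},\qquad d\mu=e^{-\kappa u}\,\frac{qu-\sin qu}{q^3}\,du .
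\]
This positive measure has $\int d\mu=1/(\kappa^2K^2)$ and $\int d\mu/u=I(0)\le1/(3\kappa^3)$. Two applications of the Cauchy--Schwarz inequality give
\[
\mathrm{Im}\,Y=\int\frac{z\,d\mu}{u^2+z^2}\ge z\kappa^2K^2|Y|^2,\qquad
\mathrm{Re}\,Y=\int\frac{u\,d\mu}{u^2+z^2}\ge3\kappa^3|Y|^2 .
\]
We square and add these, and use $K\ge\kappa$. This yields the first of the two bounds
\begin{equation}
|I(z)|\le\frac{1}{\kappa^3\sqrt{9+K^2z^2}},\qquad |I(z)|\le\frac1{K^2\kappa}.
\label{eq:I}
\end{equation}
The second follows directly from $p^2+q^2\ge K^2$. We now split the $q$ integral in Eq.~\ref{eq:torque} into three ranges.

(i) For $q\le K/\sqrt2$, convexity gives $(K/\kappa)^3\le1+3.66\,q^2/K^2$. By Eqs.~\ref{eq:W} and~\ref{eq:C}, for $K\ge30$,
\[
\int_0^{K/\sqrt2}|w_b|\frac{K^3}{\kappa^3}\,dq\le W_b\Big[1+\frac{3.66}{K^2}\Big(16+6.8\ln\frac K{4\sqrt2}\Big)\Big]\le W_b\Big(1+\frac{3.4}K\Big).
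\]
Also $\sum_{b,j}\gamma_bW_b(z_{bj}^2+9/K^2)^{-1/2}\le S$ for either value of $t_2$. The first bound in Eq.~\ref{eq:I} thus gives the term of Eq.~\ref{eq:R2} containing $S$.

(ii) For $K/\sqrt2<q<K$, the second bound in Eq.~\ref{eq:I} gives
\[
\int|w_bH_b|\,dq\le\frac{16C_b}{K^5}\int_{1/\sqrt2}^1\frac{dx}{x^3\sqrt{1-x^2}}
=\frac{8C_b}{K^5}\big[\sqrt2+\ln(1+\sqrt2)\big]\le\frac{18.4\,C_b}{K^5}.
\]

(iii) For $q>K$ we have $D=1$ for all $p$. Then $H_b$ is the Newtonian kernel
\[
2\pi q^{-3}e^{-q(s+d_b)}(1-e^{-qt_0})(1-e^{-qt_b})\le2\pi/q^3,
\]
and $\int|w_bH_b|\,dq\le1.3\,C_b/K^5$.

Ranges (ii) and (iii) together contribute at most $42\times19.7\times10.1/K^5<168\times50/K^5$. \hfill$\square$

\medskip
Table~\ref{table:1} shows this bound for a sharp cutoff at the observed wave number. The predicted torque is at least 24 times smaller than the fitted amplitude at the smallest gap, and the shortfall grows with $s$.

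\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$s$ (mm) & 0.055 & 0.1 & 0.3 & 1 & 3 & 9.53\\
\hline
$E$ ($10^{-4}\fNm$) & 1.72 & 1.32 & 0.79 & 0.48 & 0.29 & 0.17\\
$\alpha'/E$ & 24 & 32 & 53 & 88 & 147 & 261\\
\hline
\end{tabular}
\caption{Upper bound on the residual torque for Eq.~\ref{eq:family} with $n\to\infty$ and $M=65.3\imm$, compared with $\alpha'=0.0042\fNm$. Bounds are rounded up and ratios down.}
\label{table:1}
\end{table}

We now take any $n\ge10$ and $M\ge60\imm$. This includes the whole prior range $60$--$70\imm$ used by KD20. In Eq.~\ref{eq:steps}, $-dF$ is the probability distribution of $K=MU^{1/2n}$, where $U$ is exponential with unit mean. The values $K<30$ contribute at most
\begin{equation}
\frac{2200}{30^2}\,\frac{n}{n-1}\Big(\frac{30}M\Big)^{2n},
\label{eq:low}
\end{equation}
which is below $2.6\times10^{-6}$.

For $K\ge30$, note that $E$ decreases in both arguments while $S$ increases with $K$. We have $S(50,0.055)\le15.56$ and $S(60,0.055)\le16.52$. Treating $[30,50]$ and $[50,60]$ separately, the bracket in Eq.~\ref{eq:R2} is at most 19 on both. Hence, for $s\ge0.055$,
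\[
E(K,s)\le2.463\times10^{-4}\max\{1,(60/K)^4\}\le2.463\times10^{-4}\max\{1,U^{-1/5}\}.
\]
The mean of the last factor is $e^{-1}+\int_0^1u^{-1/5}e^{-u}du<1.205$. Adding the two contributions,
\begin{equation}
|\delta\tau(s)|\le3.0\times10^{-4}\fNm\qquad(s\ge0.055\,\mathrm{mm},\ n\ge10,\ M\ge60\imm).
\label{eq:eps}
\end{equation}

\subsection{Model comparison for the non-local theories}

Inserting these bounds and Eq.~\ref{eq:inputs} into Eq.~\ref{eq:criteria} gives Table~\ref{table:2}. None of the four criteria can reach the decisive threshold, whatever the prior. The entries are ceilings, which would be approached only if the prediction were proportional to the entire vector of residuals. They are not evidence in favor of these models.

The same bounds limit how much of the observed oscillation these models explain. Let $e$ be the unit vector along the best-fit sinusoid. Then $Z=\langle y,e\rangle$, and the fitted amplitude is proportional to $Z$. Subtracting a non-local prediction $g$ changes $Z$ by $|\langle g,e\rangle|\le\xi$. The fitted amplitude therefore changes by a fraction of at most $0.462/3.83<13\%$, and the oscillation remains at a local significance above $3.3\sigma$. It is almost as anomalous in these theories as in Newtonian gravity.

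No other statistic would do much better with these measurements. By the Neyman--Pearson lemma, a test of size 5\% has power at most $\Phi(\xi-1.645)$ against $g$, where $\Phi$ is the normal distribution function. This is below 12\%.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $n\ge10$, $M\ge60\imm$ & $n\to\infty$, $M\ge65.3\imm$\\
\hline
$\epsilon$ (fN\,m) & $3.0\times10^{-4}$ & $1.72\times10^{-4}$\\
$\xi$ & 0.462 & 0.265\\
\hline
$\Delta\mathrm{AIC_c}$ & $\le6.4$ & $\le2.8$\\
$\Delta\mathrm{BIC}$ & $\le3.9$ & $\le0.4$\\
$\Delta\mathrm{WAIC}$ & $\le8.4$ & $\le4.9$\\
Bayes factor & $\le65$ & $\le12$\\
\hline
Fraction of $\alpha'$ explained & $<13\%$ & $<7\%$\\
Power of any test of size 5\% & $<12\%$ & $<9\%$\\
\hline
\end{tabular}
\caption{Worst-case bounds, valid for every prior, on the comparison of the non-local models of Eq.~\ref{eq:family} with Newtonian gravity.}
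\label{table:2}
\end{table}

Result 2 also bears on limits on the non-locality scale. By comparing point-mass potentials, Ref.~\cite{Edholm} inferred from this experiment that $M>0.03$\,eV for $n=4$ and $M>0.05$\,eV for $n=8$. These scales are 152 and $253\imm$. Since $E\le4100/K^4$ for $K\ge30$ and $s\ge0.055$, the torque is at most $4100\,\Gamma(1-2/n)/M^4$ plus Eq.~\ref{eq:low}. At the two quoted scales this is below $2.2\times10^{-5}$ and $1.3\times10^{-6}\fNm$. The change in $\chi^2$, of either sign, is at most $2\|y\|\xi+\xi^2$, which is below 0.7 and 0.04 respectively. These two limits therefore do not follow from the 87 residuals.

\subsection{Bayesian model comparison for the empirical fits}

Finally, we explain why the Bayes factors of KD20 are so large. Their null hypothesis is an offset with a uniform prior on $[-0.05,0.07]\fNm$, an interval about $170\sigma_0$ wide. Such a prior penalizes the null hypothesis, an instance of the Jeffreys--Lindley effect~\cite{Grosso}. The likelihood is Gaussian in the offset. Neglecting tails beyond $60\sigma_0$, the Bayes factor of the offset model relative to Newtonian gravity is
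\begin{equation}
B_{\rm offset}=\frac{\sqrt{2\pi}\,\sigma_0}{0.12}\,e^{\bar y^2/2\sigma_0^2}\simeq0.0148,
\end{equation}
with an uncertainty below 10\% from rounding.

Multiplying the values of KD20 by this factor refers them to Newtonian gravity. The Bayes factor of 544 for the sinusoid with fixed phase becomes 8.0, that of 83 with free phase becomes 1.2, and that of 29 for the exponential becomes 0.43. These values inherit the sampling errors of the original ones. Since $3\pi/4$ was chosen by fitting the same data~\cite{P17}, the free-phase value is the appropriate one. The odds are thus about even, even with the prior on $m'$ confined to the neighborhood of the best fit. This removes the apparent conflict between the decisive Bayes factor of KD20 and the 10\% false alarm rate of P17.

\section{Conclusions}
\label{sec:concl}

Earlier analyses~\cite{P17,P19,KD20} found an oscillation in the \eot{} residuals and left non-local gravity as a possible cause. We have tested this possibility by bounding the torque that a modified potential exerts on the apparatus.

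The fitted curve requires $\sup|F-1|>29$. It therefore cannot arise in any theory that only suppresses the spin-2 and spin-0 parts of the propagator, including the non-local theories proposed for it. The models of Eq.~\ref{eq:family} that oscillate near the observed wave number explain less than 13\% of the fitted amplitude, and cannot be decisively favored by any of the four criteria (Table~\ref{table:2}). The empirical sinusoid itself, with the priors of KD20 and a free phase, has a Bayes factor of about 1.2 against Newtonian gravity.

These results have three limitations. First, they do not exclude a form factor with a tall resonance, or with a pole at real $k$. The latter occurs in $f(R)$ gravity with negative mass squared, whose vacuum is unstable~\cite{P17}. Second, Table~\ref{table:2} relies on the likelihood and summary statistics of the earlier analyses and covers only the stated ranges of $n$ and $M$. Results 1 and 2 do not depend on the data. Third, the real detector was slightly bowed, which Ref.~\cite{Kapner} modeled by placing its two rings at heights differing by up to $3.9\,\mu$m. Applying our argument to each ring separately, with area $A_0/2$, increases the torque bounds by at most $\sqrt2$. This would loosen Table~\ref{table:2}, but the fitted curve would still require $\sup|F-1|>21$.

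We conclude that the proposed non-local theories are not the origin of the oscillation. A statistical fluctuation is sufficient to account for it, although our analysis does not exclude a systematic effect.

\end{document}
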